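\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\D}{\mathrm{D}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Sim}{\mathrm{sim}}
\newcommand{\Par}{\mathrm{par}}
\newcommand{\rk}{\mathrm{rk}}

\title{The First Order Definability\\ of Graphs with an Excluded Minor\\
via Definable Separators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\D(G)$ be the least quantifier rank of a first order sentence, without
counting quantifiers, that determines a graph $G$ up to isomorphism.
We prove that, if $G$ is connected, has $n$ vertices, degree at most
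$\Delta$, and no minor $K_h$, then
$$
\D(G)\le\frac{(t+1)\Delta}2+\frac n{2\Delta^t}+c_h\log n,
\qquad t=\lfloor\log_\Delta n\rfloor .
$$
For all $2\le\Delta\le n$ this is optimal up to the logarithmic additive term.
In particular, $\D(G)=O(\log n)$ if $h$ and $\Delta$ are fixed, where
Verbitsky had proved $O(\sqrt n)$. At the cost of a factor of 2, the number of
quantifier alternations can be bounded in terms of $h$ alone.
With no assumption on degree or connectedness, we determine $\D(G)$ for each
graph with no minor $K_h$ up to a factor of $O(\log n)$.

The proof rests on a new separator theorem. A graph with an excluded minor has
a balanced separator, possibly large, all of whose vertices are definable with
logarithmic quantifier rank from a constant number of vertices.
\end{abstract}

\section{Introduction}

We consider first order sentences about graphs in the language of adjacency
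and equality. A sentence \emph{defines} a graph $G$ if its models are exactly
the graphs isomorphic to $G$. The least quantifier rank of a defining sentence
is denoted by $\D(G)$, and by $\D_k(G)$ if at most $k$ alternations of
quantifiers are allowed. Throughout, $n$ is the order of~$G$.

Paths show that $\D(G)$ can be of order $\log n$ for very simple graphs, and
stars show that it can exceed the maximum degree $\Delta(G)$. A small degree is
not enough for a good upper bound: the graphs of Cai, F\"urer, and Immerman
\cite{CFI} have bounded degree and $\D(G)=\Omega(n)$.
Verbitsky \cite{Ver1} showed that small separators help. He proved that
$\D_2(G)=O(\log n)$ for trees of bounded degree and for 2-connected
outerplanar graphs, and that
\begin{equation}\label{eq:old}
\D_{2\log n+1}(G)<(2+\sqrt2)h^{3/2}\sqrt n+(\Delta(G)+2)(\log n+1)+1
\end{equation}
for connected graphs with no minor $K_h$.

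We replace \eqref{eq:old} by the optimal bound. For $2\le\Delta\le n$ put
$$
\Lambda(n,\Delta)=\frac{(t+1)\Delta}2+\frac n{2\Delta^t},
\qquad\mbox{where } t=\lfloor\log_\Delta n\rfloor .
$$
This quantity has order $\Delta\log n/\log\Delta$. For every $h\ge3$ we prove
(Theorem \ref{thm:main}) that
\begin{equation}\label{eq:new}
\Lambda(n,\Delta)-3\log n\ \le\ \max_G\D(G)\ \le\
\Lambda(n,\Delta)+c_h\log n,
\end{equation}
where $G$ ranges over connected graphs with at most $n$ vertices, degree at
most $\Delta$, and no minor $K_h$. The lower bound is attained by trees, so the
excluded minor affects only the error term. For fixed $h$ and bounded degree we
obtain $\D(G)=O(\log n)$, and the bound $O(\sqrt n)$ holds for the whole class
precisely when $\Delta=O(\sqrt n)$. For the same graphs we prove that
\begin{equation}\label{eq:alt}
\D_{c_h}(G)\le2\Lambda(n,\Delta)+c_h\log n .
\end{equation}
Here, unlike in \eqref{eq:old}, the alternation number does not grow with $n$.

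The assumptions on degree and connectedness can be dropped. Let $\Sim(G)$ be
the largest number of interchangeable components that can arise when a set of
vertices is removed from $G$ (Definition \ref{def:flaps}). For every graph $G$
with no minor $K_h$ and $m=\max\{2,\Sim(G)\}$ we have (Theorem~\ref{thm:all})
\begin{equation}\label{eq:sim}
\Sim(G)<\D(G)\le\Bigl(\frac m{\log m}+c_h\Bigr)\log n .
\end{equation}
Thus interchangeable components are the only possible cause of a
superlogarithmic rank. For example, 3-connected graphs of bounded genus have
$\D(G)=O(\log n)$ whatever their degree.

The term $\sqrt n$ in \eqref{eq:old} is the price of spending one quantifier on
each vertex of a separator. We show that a constant number of quantifiers is
enough, because the separator can be chosen so that all its vertices are
definable from a constant number of parameters (Theorem~\ref{thm:sep}). The
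definitions have rank $O(\log n)$. They always refer to the original graph, so
their ranks do not add up when the separation is iterated. To find the
separator we use the Robertson--Seymour structure theorem, but the structure
itself is never defined by a formula. What we define is the union of all
shortest linkages between two small sets. Inside this union we isolate disjoint
tubes around parallel paths, and then cut the graph between two of the tubes.

The constant $c_h$ is polynomial in the constants of the structure theorem; see
\cite{GSW} for polynomial bounds on the latter. We do not know if the factor 2
in \eqref{eq:alt} is necessary, or if the alternation number there can be made
independent of $h$. We also do not bound the number of variables, other than by
the rank.

\medskip\noindent{\bf Related work.}
For trees, Bohman et al.\ \cite{BFL} found the order of magnitude of the maximum
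in \eqref{eq:new}. They also found its asymptotics for $\Delta\to\infty$ in two
cases: when $t\to\infty$, and when $t$ is fixed and $n=o(\Delta^{t+1})$. Our
lower bound uses their construction. Section \ref{s:formulas} combines the
recursion on similar flaps from \cite{Ver1} with their idea of counting the
rarer of two kinds of branches. Verbitsky \cite{Ver2} proved
$\D(G)=O(\log n)$ for 3-connected planar graphs.

Other results concern the stronger logic with counting quantifiers. There,
Grohe \cite{Gro2} defines every graph with an excluded minor using a bounded
number of variables. Logarithmic rank, again with boundedly many variables, was
achieved by Grohe and Verbitsky \cite{GV} for bounded treewidth and by Grohe
and Kiefer \cite{GK} for planar graphs. Counting quantifiers may count many
far-apart vertices, so such results do not directly bound $\D(G)$. See
\cite{PV} for a survey.

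Separators made of a few shortest paths were introduced for graphs with an
excluded minor by Abraham and Gavoille \cite{AG}. The union of all shortest
paths serves as a definable substitute for one path in \cite{Gro1,Ver2}. The
summation argument in Section \ref{ss:fill} is modelled on Gromov's filling
arguments \cite{Grom}.

\medskip
Section \ref{s:prel} collects definitions and known facts. In Section
\ref{s:formulas} we turn definable separators into defining sentences, and in
Section \ref{s:sep} we construct the separators. The bounds
\eqref{eq:new}--\eqref{eq:sim} are derived in Section~\ref{s:appl}.

\section{Preliminaries}\label{s:prel}

\subsection{Graphs}

Paths in digraphs are directed, and ``disjoint'' means vertex-disjoint. We often
identify an induced subgraph with its vertex set. The \emph{neighborhood} of a
set $F$ consists of the vertices outside $F$ that are adjacent to a vertex
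of~$F$.

\begin{definition}\label{def:flaps}
An \emph{$X$-flap} is a component of $G\setminus X$. As in \cite{Ver1}, two
$X$-flaps $F_1,F_2$ are \emph{similar} if some isomorphism from $G[X\cup F_1]$
to $G[X\cup F_2]$ fixes $X$ pointwise. They are \emph{parallel} if they have the
same neighborhood. By $\Sim(G)$ (resp.\ $\Par(G)$) we denote the maximum, over
all $X\subseteq V(G)$, of the number of pairwise similar (resp.\ parallel)
$X$-flaps.
\end{definition}

Clearly $\Sim(G)\le\Par(G)$. If $G$ is connected and $n\ge2$, then
$\Par(G)\le\Delta(G)$.

\begin{proposition}[\cite{Mas}]\label{prop:gammoid}
Let $B$ be a set of vertices of a digraph. The sets $U$ such that there are
$|U|$ disjoint paths from $U$ to $B$ are the independent sets of a matroid.
\end{proposition}

\subsection{Surfaces and minors}

Surfaces are closed and connected. The first homology group modulo 2 of a
surface of Euler genus $g$ has dimension $g$. By the additivity of the Euler
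genus, one cannot draw $g+1$ disjoint non-planar graphs in such a surface (see
\cite{MT}). A \emph{triangulation} is a graph without loops, possibly with
multiple edges, drawn in a surface so that each face is a disc bounded by a
triangle.

A \emph{separation} of $G$ is a pair $(U,U')$ with $G[U]\cup G[U']=G$. Its
order is $|U\cap U'|$. A \emph{tangle of order $\theta$} is a set of separations
of order less than $\theta$ that contains $(U,U')$ or $(U',U)$ for each such
separation, and has no three members $(U_i,U'_i)$ with
$G[U_1]\cup G[U_2]\cup G[U_3]=G$. We use the structure theorem of Robertson and
Seymour \cite[(3.1)]{RS} in the form given in \cite[Theorem 1]{DKMW}.

\begin{proposition}\label{prop:rs}
For every $h$ there are $\alpha$ and $\theta$ with the following property. Let
$G$ have no minor $K_h$ and let $\mathcal T$ be a tangle in $G$ of order at least
$\theta$. Then there is a set $A$ of at most $\alpha$ vertices such that
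$G\setminus A$ is the union of edge-disjoint graphs $G_0,G_1,\dots,G_m$, where
$G_i\cap G_j\subseteq G_0$ for $i\ne j$ and the following holds.
\begin{enumerate}
\item
$G_0$ is drawn in a surface of Euler genus at most $\alpha$. To each $G_i$,
$i\ge1$, called a \emph{vortex}, a closed disc is assigned. It meets the drawing
exactly in the vertices of $G_i\cap G_0$, and these lie on its boundary. The
discs have disjoint interiors.
\item
Each vortex is \emph{small} or \emph{large}. A small vortex has at most 3
vertices in $G_0$. There are at most $\alpha$ large vortices, and they are
disjoint. If $w_1,\dots,w_l$ are the vertices of a large vortex in $G_0$, in
their order around the disc, then the vortex has a path decomposition
$(X_1,\dots,X_l)$ with $w_j\in X_j$ and $|X_j\cap X_{j+1}|\le\alpha$.
\item
If $(U,U')\in\mathcal T$ and $A\subseteq U\cap U'$, then $U'\setminus A$ is not
contained in a vortex.
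\end{enumerate}
\end{proposition}

\subsection{Logic}

The \emph{quantifier rank} of a formula is the greatest length of a sequence of
nested quantifiers in it. Its \emph{alternation number} is the greatest number
of changes between $\exists$ and $\forall$ in such a sequence, after all
negations have been moved to the atoms. The length of formulas is not
restricted.

\begin{definition}
Let $G$ have order $n\ge2$ and let $X\subseteq V(G)$. A relation on $V(G)$ is
\emph{$d$-definable from $X$} if it is defined in $G$ by a formula with
parameters in $X$, quantifier rank at most $d\log n$, and alternation number at
most $d$. A vertex $v$ is $d$-definable if $\{v\}$ is. A numerical function is
$d$-definable if the preimage of every value is. The set of vertices that are
$d$-definable from $X$ is denoted by $\cl_d(X)$.
\end{definition}

Note that $X\subseteq\cl_d(X)\subseteq\cl_d(X')$ for $X\subseteq X'$. We also
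speak of definable digraphs. Their vertices are tuples of at most three vertices
of $G$, possibly empty, marked with one of a bounded number of tags. The vertex
set and the arc set must be definable for each choice of tags.

\begin{lemma}\label{lem:calc}
A Boolean combination of any number of $d$-definable relations is $d$-definable,
and a quantifier increases $d$ by at most 1. Moreover, the following are
$(d+O(1))$-definable, also when the data depend on further free variables:
\begin{enumerate}
\item
the composition of the arc relations of $O(n^3)$ $d$-definable digraphs;
\item
reachability in a $d$-definable digraph, and the distance with respect to
$d$-definable arc weights without negative cycles;
\item
in an acyclic $d$-definable digraph, the greatest length of a path ending in a
given vertex;
\item
in an acyclic $d$-definable digraph on tuples of length at most one, the
existence of three disjoint paths with prescribed ends.
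\end{enumerate}
\end{lemma}

\begin{proof}
The first sentence is obvious. For item 1, quantify existentially over the
middle vertex of the walk and treat the two halves recursively. This takes
$O(\log n)$ nested existential quantifiers. Items 2 and 3 are Boolean
combinations of statements that there is a walk with a given sequence of weights.

For item 4 we use the pebbling of Fortune, Hopcroft, and Wyllie \cite{FHW}. Call
the number in item 3 the level of a vertex. Put three tokens on the initial
vertices. A move takes a token of least level among those not yet at their
targets and slides it along an arc to an unoccupied vertex. A vertex that has
been left cannot be entered again. Hence the paths exist iff the target triple
is reachable, and item 2 applies.
\end{proof}

\subsection{Games}

In each round of the \emph{Ehrenfeucht game} on $G$ and $G'$, Spoiler selects a
vertex in one graph and Duplicator selects a vertex in the other. Duplicator
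survives as long as the selected pairs form a partial isomorphism. We need the
game only for lower bounds.

\begin{proposition}[\cite{Ehr}]\label{prop:game}
If $G'\not\cong G$ and Duplicator can survive $r$ rounds on $G$ and $G'$, then
$\D(G)>r$.
\end{proposition}

\subsection{Notation}

Logarithms without a subscript are binary. In Sections
\ref{s:prel}--\ref{s:sep} the constants hidden in $O(\cdot)$ are absolute. For
an integer $m\ge2$ and a real $x\ge1$, let
$$
\lambda_m(x)=t(m-1)+x/m^t-1,\qquad\mbox{where } t=\lfloor\log_m x\rfloor .
$$
This function is continuous and increasing, and $\lambda_m(x)=x-1$ for $x\le m$.
Furthermore,
\begin{equation}\label{eq:lambda}
\lambda_m(dx)\ge\lambda_m(x)+d-1\qquad\mbox{for }1\le d\le m .
\end{equation}
Indeed, let $y=x/m^t$. The left side minus the right side is $(d-1)(y-1)$ if
$dy<m$, and $(m-d)(1-y/m)$ otherwise.

\section{Defining sentences based on definable separators}\label{s:formulas}

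\begin{definition}
Let $c\ge1$ be an integer. A graph $G$ has \emph{$c$-definable separators} if for
every $W\subseteq V(G)$ there is a set $X$ of at most $c$ vertices such that
each $\cl_c(X)$-flap contains at most $|W|/2$ vertices of $W$.
\end{definition}

\begin{lemma}\label{lem:formulas}
Suppose that $G$ has $c$-definable separators, and let $m\ge2$.
\begin{enumerate}
\item If $\Sim(G)\le m$, then $\D(G)\le\lambda_m(n)+O(c\log n)$.
\item If $\Par(G)\le m$, then $\D(G)\le(\lambda_m(n)+m)/2+O(c\log n)$.
\item If $\Par(G)\le m$, then $\D_{O(c)}(G)\le\lambda_m(n)+O(c\log n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{position} consists of a tuple $\bar x$ of vertices of $G$, a set
$S\subseteq\cl_c(\bar x)$, and for each $v\in S$ a formula
$\delta_v(\bar x,z)$ witnessing that $v\in\cl_c(\bar x)$. Let $G'$ be an
arbitrary graph with a tuple $\bar y$. We say that $(G',\bar y)$ \emph{fits} the
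position if
\begin{itemize}
\item each $\delta_v(\bar y,z)$ holds in $G'$ for exactly one vertex $z=v'$;
\item $v\mapsto v'$ is an isomorphism from $G[S]$ to $G'[S']$, where
$S'=\{v':v\in S\}$;
\item no two vertices are at distance exactly $n$ in $G'\setminus S'$.
\end{itemize}
An $S'$-flap $F'$ is then a \emph{copy} of an $S$-flap $F$ if $v\mapsto v'$
extends to an isomorphism from $G[S\cup F]$ to $G'[S'\cup F']$. By the third
condition, two vertices lie in the same $S'$-flap iff their distance in
$G'\setminus S'$ is less than $n$. Halving paths, we therefore obtain formulas
which say that $(G',\bar y)$ fits, that two vertices lie in the same flap, and
that the flap of a vertex has a prescribed neighborhood. These \emph{auxiliary}
formulas have alternation number $O(c)$ and rank at most some $q=O(c\log n)$,
independently of the position.

For each position and each $S$-flap $F$ we construct, by induction on $|F|$, a
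formula $\Psi_F(\bar x,z)$ with the following properties.
\begin{itemize}
\item[(a)] If $(G',\bar y)$ fits, $z\notin S'$, and $\Psi_F(\bar y,z)$ holds in
$G'$, then the $S'$-flap of $z$ is a copy of~$F$.
\item[(b)] $\Psi_F(\bar x,z)$ holds in $G$ for all $z\in F$.
\item[(c)] The variables $\bar x$ occur only inside the subformulas $\delta_v$,
$v\in S$.
\end{itemize}
These properties imply that $\Psi_F(\bar x,z)$ holds in $G$ on every flap $F_1$
similar to $F$. Indeed, some automorphism $\sigma$ of $G$ maps $F$ to $F_1$ and
fixes $S$ pointwise. By (b), $\Psi_F(\sigma\bar x,z)$ holds on $F_1$. Each
$\delta_v(\sigma\bar x,z)$ still defines $v$, so by (c) we may replace
$\sigma\bar x$ with $\bar x$.

To construct $\Psi_F$, take a tuple $\bar u$ of at most $c$ vertices that
provides a definable separator for $W=F$. Put
$S_1=S\cup(\cl_c(\bar u)\cap F)$, defining the new vertices from $\bar u$ alone.
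This gives a new position. Let $\mathcal H$ contain one representative $H$ of
each similarity class of $S_1$-flaps inside $F$, and let $\mu(H)$ be the size of
its class. Then
$$
|H|\le|F|/2,\qquad \mu(H)\,|H|\le|F|,\qquad \mu(H)\le m .
$$
The formula $\Psi_F(\bar x,z)$ says that there is $\bar u$ such that the new
position is fitted, the vertices of $S_1'\setminus S'$ lie in the $S'$-flap $F'$
of $z$, and a counting condition holds. This condition concerns the
\emph{inner} flaps, that is, the $S_1'$-flaps contained in $F'$. It will be true
in $G$, and it will imply that the inner flaps consist of exactly $\mu(H)$
copies of each $H\in\mathcal H$. Properties (a)--(c) then follow.

We say that a flap satisfies a formula if one of its vertices does. Saying that
at least $j$ inner flaps satisfy a formula takes $j$ existential quantifiers on
top of this formula and auxiliary ones. Saying that exactly $j$ do takes $j+1$
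nested quantifiers. Write $\lambda=\lambda_m$ and $E(f)=(c+2)(\log f+1)+q$, so
that $E(|H|)\le E(|F|)-c-2$.

\smallskip
{\it Item 1.}
The condition says that every vertex of an inner flap satisfies some $\Psi_H$,
and that exactly $\mu(H)$ inner flaps satisfy $\Psi_H$, for each
$H\in\mathcal H$. It has the required effect, because a flap cannot be a copy of
two members of $\mathcal H$. By induction, $\Psi_F$ has rank at most
$\lambda(|F|)+E(|F|)$, since \eqref{eq:lambda} gives
$$
c+\mu(H)+1+\lambda(|H|)+E(|H|)\le\lambda(|F|)+E(|F|).
$$

{\it Item 2.}
Again we require that every vertex of an inner flap satisfies some $\Psi_H$.
By (a), $\Psi_H$ then holds on all vertices of the inner copies of $H$ and on no
vertex of another inner flap. Group the members of $\mathcal H$ by their
neighborhoods. Let $H_1,\dots,H_j$ be one group, with $|H_1|\le\dots\le|H_j|$,
and let $d_i=\mu(H_i)+\dots+\mu(H_j)$. Then $d_i\le m$ and $d_i|H_i|\le|F|$.
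We require that exactly $d_1$ inner flaps have the neighborhood corresponding
to this group. For each $i<j$ we add one of the following two statements about
these flaps, choosing the one with the smaller number:
\begin{itemize}
\item exactly $\mu(H_i)$ of them satisfy $\Psi_{H_i}$;
\item exactly $d_{i+1}$ of them satisfy
$\neg\Psi_{H_1}\wedge\dots\wedge\neg\Psi_{H_i}$.
\end{itemize}
This determines the numbers of copies of $H_1,\dots,H_j$ one after another.

We claim that $\Psi_F$ has rank at most $R(|F|)$, where
$R(f)=(\lambda(f)+m)/2+E(f)$. The total count contributes $c+d_1+1+q$, and
$d_1\le(\lambda(d_1)+1+m)/2\le(\lambda(|F|)+1+m)/2$. The number in the $i$-th
statement is at most $d_i/2$. So this statement contributes at most
$c+d_i/2+1+R(|H_i|)$, which is at most $R(|F|)$ by \eqref{eq:lambda}. The
remaining parts of $\Psi_F$ clearly obey the bound.

\smallskip
{\it Item 3.}
We require that at least $\mu(H)$ inner flaps satisfy $\Psi_H$, for each $H$;
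that the total count is correct for each group, as in item 2; and that no inner
flap has any other neighborhood. The copies demanded by the first requirement
then exhaust the inner flaps. The rank is estimated as in item 1, using
$d_1\le\lambda(|F|)+1$ for the total counts. Now the formulas $\Psi_H$ occur in
$\Psi_F$ only under conjunctions and existential quantifiers. Hence the
alternation number exceeds that of the auxiliary formulas by $O(1)$.

\smallskip
Finally, perform the same construction once more with $\bar x$ and $S$ empty,
with $V(G)$ in place of $F$, and with $V(G')$ in place of $F'$. The resulting
sentence defines $G$.
\end{proof}

\section{Definable separators in graphs with an excluded minor}\label{s:sep}

\begin{theorem}\label{thm:sep}
For every $h$ there is $c$ such that every graph of order at least 2 with no
minor $K_h$ has $c$-definable separators. One can take $c=O(\theta+\alpha^3)$,
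with $\alpha,\theta\ge1$ as in Proposition~\ref{prop:rs}.
\end{theorem}

The proof occupies this section. We begin with a lemma valid for all graphs.

\subsection{Shortest linkages}

\begin{lemma}\label{lem:flow}
Let $A,I,O$ be disjoint sets of vertices with $|I|=|O|=k\ge1$, and suppose that
$G\setminus A$ contains $k$ disjoint paths from $I$ to $O$. Let $H$ be the union
of all such systems of paths of minimum total length, each path being directed
from $I$ to $O$. Then the digraph $H$ is acyclic and $O(k)$-definable from
$A\cup I\cup O$.
\end{lemma}

\begin{proof}
Form the usual network with unit capacities. It has an arc $v^-v^+$ for each
vertex $v$ of $G\setminus A$, arcs $u^+v^-$ and $v^+u^-$ for each edge $uv$, a
source joined to $I$, and a sink joined to $O$. Given positive integer costs $w$
on the arcs and $j\le k$, let $\kappa_j(w)$ be the least cost of a flow of value
$j$. An \emph{optimal $j$-flow} is an integral flow of value $j$ and of this
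cost. We use standard facts on minimum cost flows \cite[Chapter 9]{AMO}. Optimal
$j$-flows exist. The least cost is a linear function of the value between $j$
and $j+1$. The difference $\kappa_{j+1}-\kappa_j$ is the distance from source to
sink in the residual network of any optimal $j$-flow.

Let $f$ be the average of all optimal $j$-flows and let $\mathcal R_j(w)$ be its
residual network. It contains an arc $e$ iff some optimal $j$-flow avoids $e$,
that is, iff
$$
\kappa_j(2w+1_e)=2\kappa_j(w),
$$
where $1_e$ is the indicator of $e$. It contains the reverse of $e$ iff some
optimal $j$-flow uses $e$, that is, iff
\begin{equation}\label{eq:used}
\kappa_j(2w-1_e)<2\kappa_j(w).
\end{equation}
As $f$ has minimum cost, $\mathcal R_j(w)$ has no negative cycle. For $j<k$, the
distance from source to sink in $\mathcal R_j(w)$ equals
$\kappa_{j+1}-\kappa_j$. It is not larger, since $\mathcal R_j(w)$ contains the
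residual network of an optimal $j$-flow. It is not smaller, since otherwise a
small augmentation of $f$ would contradict linearity.

Call a family of costs $w_{\bar z}$, indexed by tuples of vertices,
\emph{simple} if $(\bar z,e)\mapsto w_{\bar z}(e)$ is 0-definable. Then the
families $2w_{\bar z}\pm1_e$, indexed by $(\bar z,e)$, are simple too. By
induction on $j$ and Lemma \ref{lem:calc}, the function
$\bar z\mapsto\kappa_j(w_{\bar z})$ is $O(j)$-definable for every simple family.
Now \eqref{eq:used} with $j=k$ and unit costs defines $H$. A cycle in $H$ would
give a cycle in the support of $f$, along which the cost of $f$ could be
reduced.
\end{proof}

\subsection{The triangulation}

We may assume that $\theta>3\alpha+3$. Let $c$ be a sufficiently large constant
multiple of $\theta+\alpha^3$, and write $\cl=\cl_c$. Suppose, for a
contradiction, that $G$ has no minor $K_h$ and that the condition of
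$c$-definable separators fails for some $W$.

Call a set \emph{heavy} if it contains more than half of $W$. Any two heavy sets
meet. By assumption, for each $X$ with $|X|\le c$ there is a unique heavy
$\cl(X)$-flap. We denote it by $\beta(X)$. If $X\subseteq X'$, then
$\beta(X')\subseteq\beta(X)$.

For every separation of order less than $\theta$, take the orientation $(U,U')$
with $\beta(U\cap U')\subseteq U'$. This gives a tangle, because $\beta$ of the
union of three such sets $U\cap U'$ avoids all three sets $U$. Apply Proposition
\ref{prop:rs} to it. The vertices of $G_0$ are called \emph{nodes}, and $N$ is
the set of nodes. A \emph{piece} is an $(A\cup N)$-flap. It is \emph{flat} if it
lies in a small vortex. A \emph{link} is a path in $G\setminus A$ that joins two
distinct nodes and contains no other node.

We extend $G_0$ to a triangulation $T$ of the surface, whose Euler genus we
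denote by $g$. Shrink the discs so that they meet only in nodes. In the disc of
a small vortex, join two nodes by an edge if they are joined by a link in this
vortex. If this creates a triangle, it remains a face of $T$. Turn the boundary
of the disc of each large vortex into a cycle of length at least 3, its
\emph{rim}, with at least one new vertex between any two consecutive nodes. Join
the whole rim to a new vertex inside the disc, the \emph{hub}. Adding an empty
large vortex if necessary, we may assume that the number $p$ of hubs satisfies
$1\le p\le\alpha$. Triangulate the rest of the surface using new vertices, in
such a way that no further edge joins two nodes.

Each rim vertex $w$ gets a \emph{bag} $B_w\subseteq V(G)$ of size at most
$2\alpha+1$. In the notation of Proposition \ref{prop:rs}, with
$X_0=X_{l+1}=\emptyset$, the bag of $w_j$ is
$\{w_j\}\cup(X_{j-1}\cap X_j)\cup(X_j\cap X_{j+1})$. The new vertices between
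$w_j$ and $w_{j+1}$ get the bag $X_j\cap X_{j+1}$, and the remaining ones get
the empty bag. Bags do not meet flat pieces.

\begin{lemma}\label{lem:T}
The following statements hold.
\begin{enumerate}
\item[\rm(T1)] A flat piece has at most three neighbors in $N$. If it has three,
they are the vertices of a face of $T$. A piece adjacent to a node outside the
rims is flat.
\item[\rm(T2)] Two nodes adjacent in $T$ are adjacent in $G$ or are neighbors of
one flat piece.
\item[\rm(T3)] The ends of a link are adjacent in $T$, or are joined by a path in
a rim all of whose vertices have bags meeting the link.
\item[\rm(T4)] There is a set $B^*$ of size at most $2\alpha+1$ such that
$\beta(X)$ contains a node whenever $X\supseteq A\cup B^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(T1) and (T2) hold by construction. A link lies in a single $G_i$. A link from
$w_i$ to $w_j$ in a large vortex meets $X_a\cap X_{a+1}$ for all $i\le a<j$. This
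gives (T3).

For (T4), let $Z$ be a small vortex and $B$ its set of nodes, or let $Z=X_j$ and
$B=B_{w_j}$ in a large vortex. Then $A\cup B$ has fewer than $\theta$ vertices
and separates $Z\setminus B$ from the rest of $G$. By item 3 of Proposition
\ref{prop:rs}, $Z\setminus B$ contains no heavy connected set. So a heavy
connected set that avoids $A\cup N$ lies in a large vortex. At most one large
vortex is heavy. If there is none, put $B^*=\emptyset$. Otherwise take the least
$j$ for which $X_1\cup\dots\cup X_j$ is heavy in this vortex, and put
$B^*=B_{w_j}$. A connected set in the vortex that avoids $N\cup B^*$ lies in
$X_1\cup\dots\cup X_{j-1}$, or lies in $X_j\setminus B^*$, or avoids
$X_1\cup\dots\cup X_j$. In no case is it heavy.
\end{proof}

A path in $G\setminus A$ between two nodes splits into links. Replacing each link
by an edge of $T$ if possible, and otherwise by a rim path as in (T3), we obtain
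a walk in $T$, a \emph{trace} of the path.

\subsection{Reduction to walks in the triangulation}\label{ss:fill}

The main work is the following lemma.

\begin{lemma}\label{lem:walk}
One can choose at most $p+1$ vertices of $T$, called \emph{roots}, so that for
every $v\in V(T)$ there are a set $X_v$ of $O(\alpha^2)$ vertices of $G$ and a
walk $\gamma_v$ in $T$ from $v$ to a root such that
\begin{enumerate}
\item[\rm(i)] $\beta(X_v)$ contains no node of $\gamma_v$;
\item[\rm(ii)] $\beta(X_v)$ meets no bag of a rim vertex of $\gamma_v$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:sep} from Lemma \ref{lem:walk}]
We work with chains of $T$ modulo 2. For an edge $e=uv$ put
$\ell_e=\gamma_u+e+\gamma_v$. The boundary of $\ell_e$ is supported on the roots.
Modulo boundaries of 2-chains, such 1-chains form a space of dimension at most
$g+p$. Choose edges $e_1,\dots,e_j$, $j\le g+p$, such that the classes of the
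$\ell_{e_i}$ are a basis of the span of the classes of all $\ell_e$. For each
edge $e$ there are unique coefficients $\epsilon_i(e)$ and a 2-chain $U_e$ with
$$
\partial U_e=\ell_e+\sum_i\epsilon_i(e)\,\ell_{e_i}.
$$
We are free to add to $U_e$ the sum $\mathbf 1$ of all faces.

Let $X^*$ be the union of $A\cup B^*$ and of the sets $X_v$ for all ends $v$ of
$e_1,\dots,e_j$. It has size $O(\alpha^3)$. For $e=uv$ put
$\beta_e=\beta(X^*\cup X_u\cup X_v)$. By (i) and (ii), a trace of a path in
$\beta_e$ contains no end of an edge of $\partial U_e$. Hence $U_e$ has the same
coefficient on all faces that contain a node of $\beta_e$. We choose $U_e$ so
that this coefficient is 0.

Let $f$ be a face with vertices $u,v,w$ and edges $e,e',e''$. Then
$\ell_e+\ell_{e'}+\ell_{e''}=\partial f$. So
$\epsilon_i(e)+\epsilon_i(e')+\epsilon_i(e'')=0$ for all $i$, and
$U_e+U_{e'}+U_{e''}+f$ has zero boundary. It is therefore $0$ or $\mathbf 1$.
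By (T4), $\beta(X^*\cup X_u\cup X_v\cup X_w)$ contains a node. This node lies in
$\beta_e\cap\beta_{e'}\cap\beta_{e''}$, and by (i) it is not a vertex of $f$.
Looking at a face that contains it, we conclude that
$$
U_e+U_{e'}+U_{e''}=f .
$$
Sum this over all faces. Every edge lies on two faces, so we get $0=\mathbf 1$,
a contradiction.
\end{proof}

\subsection{Four parallel paths}

We now prove Lemma \ref{lem:walk}. Let $T^-$ be obtained from $T$ by removing
the hubs and the rims. For $Y\subseteq V(T)$, let the \emph{rank} $\rk(Y)$ be the
least size of a set $S\subseteq N$ such that no heavy $(A\cup S)$-flap contains
a node of $Y$. Adding a vertex to $Y$ increases the rank by 0 or 1. Put
$$
k'=6g+3p+1,\qquad k=(p+1)k'=O(\alpha^2).
$$
The roots are the hubs and possibly one more vertex. Namely, if $T^-$ contains a
tree of rank exactly $k$, we fix one such tree $Y_0$, a set $S_0$ witnessing its
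rank, and one vertex of $Y_0$ as a root.

For a hub $v$ take the trivial walk. For any other $v$ it is enough to ensure
(i). Indeed, if the walk meets a rim, we stop it at its first rim vertex $w$, go
to the hub, and add $B_w$ to $X_v$. In particular, rim vertices are dealt with.

Let $v\in V(T^-)$. If its component in $T^-$ has rank less than $k$, witnessed by
$S$, we walk through this component to a rim vertex $w$ and then to the hub, and
take $X_v=A\cup S\cup B_w$. Otherwise $v$ lies in a tree $Y\subseteq T^-$ of rank
exactly $k$, witnessed by a set $S$. If $Y$ meets $Y_0$, we walk inside
$Y\cup Y_0$ and take $X_v=A\cup S\cup S_0$. So assume that
$Y\cap Y_0=\emptyset$.

Let $R$ be the set of nodes lying in $Y_0$ or on a rim. We claim that
$G\setminus A$ has $k$ disjoint paths from $Y\cap N$ to $R$. Let $S'$ be a set of
fewer than $k$ nodes. By the definition of rank, the heavy $(A\cup S')$-flap
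contains a path from $Y\cap N$ to $Y_0\cap N$. Stop this path at its first vertex
in $R$. By (T3), its trace is a path in $T[N]\setminus S'$. Menger's theorem now
gives $k$ disjoint paths from $Y$ to $R$ in $T[N]$. By (T2) they can be routed
through $G\setminus A$, and by (T1) no flat piece is needed for two of them. This
proves the claim.

Take such $k$ paths of minimum total length. Let $I\subseteq Y$ and
$O\subseteq R$ be their sets of ends, and let $H$ be the digraph of Lemma
\ref{lem:flow}. By minimality, no path contributing to $H$ has an inner vertex in
$Y\cup R$. Hence $H^\circ=H\setminus(I\cup O)$ avoids $Y$, $Y_0$, and the rims.
By (T1) it meets only flat pieces, and by (T3) the ends of any link in $H^\circ$
are adjacent in $T$. The \emph{level} of a vertex of $H$ is the greatest length
of a path in $H$ that ends there. Levels increase along arcs.

If one of our $k$ paths has no inner node, its ends are adjacent in $T$. Adding
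them to $A\cup S\cup S_0$ gives (i) for an obvious walk. So assume that all the
paths have inner nodes. Some $k'$ of them all end in $Y_0$, or all end on one
rim. In the first case put $Y'=Y_0$. In the second case let $Y'$ consist of the
hub of this rim, and extend the traces of the paths by one edge to the hub.

In the surface, contract $Y$ to a vertex $s$ and $Y'$ to a vertex $r$. The traces
become $k'$ internally disjoint paths from $s$ to $r$. Consider the faces of the
graph formed by these paths. By Euler's formula at least $k'-g$ of them are
discs. Each occupies at least one of the $k'$ corners at $s$, so at least $k'-2g$
of them occupy exactly one corner. Such a face is bounded by two of the paths.
Thus all but at most $2g+p$ corners at $s$ belong to discs that are bounded by
two paths and have no hub in their interior. Since $k'>3(2g+p)$, there are three
consecutive corners of this kind.

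We obtain four of the paths, $L_1,\dots,L_4$, and closed discs
$\Omega_1,\Omega_2,\Omega_3$ with disjoint interiors such that $\Omega_i$ is
bounded by $L_i\cup L_{i+1}$. Their union $\Omega$ is a disc bounded by
$L_1\cup L_4$. Take the path of $G$ that gave rise to $L_i$. Let $x_i$ and $y_i$
be its first and last inner nodes, and let $P_i\subseteq H^\circ$ be its part from
$x_i$ to $y_i$. The inner vertices of $L_i$ are the nodes of $P_i$ and, if $r$ is
a hub, one rim node $o_i\in O$.

\subsection{Definable tubes}

From now on, ``definable'' means $O(\alpha^2)$-definable. All the definitions
below are obtained from that of $H$ by a bounded number of nested applications
of Lemma \ref{lem:calc}.

The paths $P_i$ need not be definable, but we can enclose them in disjoint
definable sets. A \emph{tube} around $P_i$ is a set $M_i$ with
$P_i\subseteq M_i\subseteq V(H^\circ)$ such that every vertex of $M_i$ lies on a
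path from $x_i$ to $y_i$ in $H[M_i]$. Note that
\begin{equation}\label{eq:two}
\mbox{a piece that meets $M_i$ is flat and has two neighbors in $M_i\cap N$.}
\end{equation}

\begin{lemma}\label{lem:tubes}
There are disjoint tubes $M_1,\dots,M_4$ around $P_1,\dots,P_4$ that are
definable from $O(\alpha^2)$ vertices.
\end{lemma}

For an interval $J$ of levels, let $N_J$ be the set of nodes of $H^\circ$ with
level in $J$, and let $T_J=T[N_J]\cup L_1\cup\dots\cup L_4$. Call $J$
\emph{planar} if $T_J$ is planar as an abstract graph.

\begin{lemma}\label{lem:windows}
There are no $g+1$ disjoint non-planar intervals.
\end{lemma}

\begin{proof}
Consider a family of disjoint non-planar intervals $J$. Let $Q_J$ consist of the
vertices of $N_J$ that are not interior to $\Omega$ and of the edges of $T[N_J]$
that are not contained in $\Omega$. Levels increase along $P_1$ and along $P_4$,
so the sets $N_J\cap\partial\Omega$ do not cross one another on
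$\partial\Omega$. Hence we can draw in $\Omega$ disjoint wheels, one for each
$J$, whose outer cycle passes through $N_J\cap\partial\Omega$ in the cyclic order
of $\partial\Omega$ and has a new vertex between any two of these vertices. Let
$Q_J^+$ be the union of $Q_J$ and its wheel. These graphs are drawn disjointly in
the surface, so it suffices to show that they are non-planar.

Suppose that $Q_J^+$ is drawn in the sphere. A face of the wheel at its center
contains at most one vertex of $Q_J$. So every bridge of the wheel with at least
two attachments lies in the face bounded by the outer cycle, and the other
bridges can be moved there. Thus $Q_J$ can be drawn in a disc with
$N_J\cap\partial\Omega$ on the boundary in the given cyclic order. Gluing this
disc to $\Omega$, we draw $T_J$ in the sphere, a contradiction.
\end{proof}

Let $P_i^J$ be the part of $P_i$ from its first node $a_i$ in $N_J$ to its last
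node $b_i$ in $N_J$. It is empty if $P_i$ has no node in $N_J$.

\begin{lemma}\label{lem:planar}
If $J$ is planar, there are disjoint sets $M_i^J$, $1\le i\le4$, with
$P_i^J\subseteq M_i^J\subseteq V(H^\circ)$ and $M_i^J\cap N\subseteq N_J$, that
are definable from $A\cup I\cup O$ and the vertices $a_i,b_i$.
\end{lemma}

\begin{proof}
Call the $a_i$ \emph{sources} and the $b_i$ \emph{sinks}. Let $K$ be the
subdigraph of $H^\circ$ induced by all paths from a source to a sink. Its nodes
lie in $N_J$. Sources may have incoming arcs and sinks may have outgoing arcs.
For each $i$ with $P_i^J$ empty, add to $K$ a new isolated vertex $a_i=b_i$, which
we treat as a node. So there are four disjoint paths from the sources to the
sinks. We will contract $K$ to a digraph in which every vertex is definable.

\smallskip
{\it Step 1: Two contractions.}
A vertex $w$ \emph{post-dominates} $u$ if it lies on every path from $u$ to a
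sink. It \emph{dominates} $u$ if it lies on every path from a source to $u$. The
post-dominators of $u$ lie on one path; let $\rho(u)$ be the last of them. Then
$\rho(\rho(u))=\rho(u)$. If $u\ne\rho(u)$, then $\rho(u')=\rho(u)$ for every arc
$uu'$. Partition $K$ into classes according to the value of $\rho$, and call this
value the \emph{exit} of the class. Every vertex reaches its exit within its
class, and arcs leave a class only at the exit. A path to a sink that meets a
class contains its exit.

Contract the classes. The resulting digraph $K'$ is acyclic, and the four paths
remain disjoint. No vertex of $K'$ post-dominates another one. Indeed, given two
exits, there is a path from the first to a sink that avoids the second, and hence
avoids its whole class.

Apply the mirror image of this operation to $K'$, using the first dominator of
each vertex. Now each class can be entered only at one vertex, its
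\emph{entrance}. Contracting these classes gives an acyclic digraph $K''$ in which
the four paths are still disjoint. Again no vertex post-dominates another one:
given two entrances, there is a path in $K'$ from the first to a sink that avoids
the second, and so cannot enter its class. We regard the vertices of $K''$ as
connected subsets of $K$. Representing each class by its exit or entrance, we see
that $K''$ and the projection $K\to K''$ are definable.

\smallskip
{\it Step 2: Every vertex of $K''$ contains a node.}
Let $Z$ be a vertex of $K'$ containing no node. It lies in a flat piece $C$. Its
exit is post-dominated by no other vertex, so at least two neighbors of $C$ in
$N$ are reachable from the exit. By acyclicity, $Z$ is not reachable from these
two. Hence every path from a source to $Z$ passes through the third neighbor of
$C$. A path in $K'$ lifts to a path in $K$ through the same classes, so $Z$ is
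dominated in $K'$ by the class of this neighbor. Thus $Z$ is not an entrance, and
every entrance contains a node.

\smallskip
{\it Step 3: Planarity.}
Let $K^+$ be the undirected graph obtained from $K''$ by joining $s$ to the four
sources and $r$ to the four sinks. Then $K^+$ is a minor of $T_J$. Indeed,
represent a vertex of $K''$ by the set of its nodes. The ends of a link in
$H^\circ$ are adjacent in $T$, so this set is connected in $T[N_J]$, and adjacent
vertices are represented by adjacent sets. Represent an added isolated vertex
$a_i$ by the interior of $L_i$. For the other $i$, contract the part of $L_i$
before $a_i$ into $s$ and the part after $b_i$ into $r$. So $K^+$ is planar. Fix
a drawing of it in the plane.

\smallskip
{\it Step 4: Ordering the out-neighbors.}
Let $u,u'$ be distinct out-neighbors of a vertex $w$ of $K''$. There are two
disjoint paths from $\{u,u'\}$ to the sinks, since otherwise one vertex would
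post-dominate both $u$ and $u'$. These paths avoid $w$. Also, at least three
sources have disjoint paths to the sinks in $K''\setminus\{w\}$. By Proposition
\ref{prop:gammoid}, there is a source $a$ such that $K''\setminus\{w\}$ has three
disjoint paths from $a,u,u'$ to some sinks $b,b',b''$, respectively. Write
$u<_wu'$ if such a source and such paths can be chosen with the edges
$rb,rb',rb''$ in clockwise order around $r$. At least one of $u<_wu'$ and
$u'<_wu$ holds. The relation is definable by item 4 of Lemma~\ref{lem:calc}.

Fix a path that goes from $s$ to a source and then along arcs to $w$, and let
$e_w$ be its last edge. Suppose that $u<_wu'$. The paths from $u$ and $u'$,
together with $w$ and $r$, form a cycle. By acyclicity, the fixed path meets this
cycle only in $w$. The path $s,a,\dots,b,r$ meets it only in $r$. Hence $e_w$ and
$rb$ both lie on the side of the cycle that contains $s$. It follows that
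$e_w,wu,wu'$ are in counterclockwise order around $w$. Therefore $<_w$ is
precisely the linear order in which the outgoing arcs follow $e_w$
counterclockwise.

By item 3 of Lemma \ref{lem:calc}, applied to $<_w$, the relation ``$u$ is the
$j$-th out-neighbor of $w$'' is definable for each $j$. Every vertex of $K''$ is
reached from a source by a sequence of at most $n$ such steps, and so is
definable by item 1 of that lemma. Let $M_i^J$ be the union of the vertices of
$K''$ that meet $P_i^J$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tubes}]
Starting from level 0, take a longest planar interval, possibly empty, declare the
next level \emph{exceptional}, and repeat. By Lemma \ref{lem:windows} this
partitions the levels into at most $g+1$ planar intervals and at most $g$
exceptional levels. Apart from the paths $P_i^J$, the path $P_i$ consists of at
most $g$ nodes on exceptional levels and the interiors of at most $2g$ links. Let
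$M_i^*$ be the union of the sets $M_i^J$, of these nodes, and of the pieces
containing these interiors. Such a piece is definable from $A$, its at most three
neighbors in $N$, and one of its vertices. So $M_i^*$ is definable from
$O(\alpha^2)$ vertices. No node lies in two of the sets $M_i^*$.

Let $M_i$ be the union of all paths from $x_i$ to $y_i$ in $H^\circ$ that stay in
$M_i^*$. It is a definable tube around $P_i$. Different tubes share no node, and
by \eqref{eq:two} and (T1) they do not meet a common piece.
\end{proof}

\subsection{Cutting between two tubes}

The nodes of each tube induce a connected subgraph of $T$, and those of $M_i$
avoid $L_j$ for $j\ne i$. Therefore the nodes of $M_2$ are interior to the disc
$\Omega'=\Omega_1\cup\Omega_2$, and the nodes of $M_3$ lie outside $\Omega_1$.

Let $X'$ be the union of $A\cup S\cup S_0$ and, if $r$ is a hub, of the bags of
$o_1,o_2,o_3$. Let $F$ be the heavy $X'$-flap. It is definable from $X'$ and one
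more vertex, and it contains no node of $Y\cup Y'$. The set $X'$ meets no flat
piece. A \emph{crossing} is a path in $G[F]$ that starts in $M_1$, ends in $M_2$,
and has no inner vertex in $M_1\cup M_2\cup M_3$. Its \emph{level} is the level of
its last vertex.

\begin{lemma}\label{lem:cross}
Every crossing contains a node, and all crossings of the same level have the same
last node.
\end{lemma}

\begin{proof}
Let $Q$ be a crossing of level $\ell$ with last vertex $z$. We define a vertex
$\omega(Q)$ drawn in $\Omega'$. If $z$ is a node, put $\omega(Q)=\nu(Q)=z$.
Otherwise $z$ lies in a flat piece $C$, which has neighbors $a,b\in M_2\cap N$ of
levels less than $\ell$ and greater than $\ell$, respectively. By \eqref{eq:two},
$C$ avoids $M_1$. So $Q$ enters $C$ from a third neighbor $\nu(Q)\notin M_2$. By
(T1), $a,b,\nu(Q)$ are the vertices of a face of $T$, and this face lies in
$\Omega'$ because $a$ is interior to $\Omega'$. Let $\omega(Q)$ be a new vertex in
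this face, joined to its three corners. In both cases $\nu(Q)$ is the last node
of $Q$.

Extend $Q$ backwards inside $M_1$ to $x_1$, and take a trace of the resulting path
from $x_1$ to $\nu(Q)$. This trace consists of nodes of $M_1$, nodes of $Q$, and
rim vertices whose bags meet $F$. Hence it avoids $Y$, $Y'$, and $M_3$, as well as
$o_2$ and $o_3$ if $r$ is a hub. It meets $M_2$ only in $z$, if at all. In
particular it avoids $L_3$. It ends in $\Omega'$, so its part $\tau(Q)$ that
starts at its last vertex on $L_1$ is drawn in $\Omega'$.

Suppose that $Q'$ is another crossing of level $\ell$ with $\nu(Q')\ne\nu(Q)$. If
both $\omega(Q)$ and $\omega(Q')$ are new vertices, they lie in different faces,
since $\nu$ is the only corner outside $M_2$. So in all cases
$\omega(Q)\ne\omega(Q')$, and both are drawn in $\Omega'$ without crossings of
edges. Consider the following three sets:
\begin{itemize}
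\item $s$ and the nodes of $M_2$ of level less than $\ell$;
\item $r$, the nodes of $M_2$ of level greater than $\ell$, and $o_2$ if $r$ is a
hub;
\item the inner vertices of $L_1$ and the vertices of $\tau(Q)\cup\tau(Q')$ outside
$M_2$.
\end{itemize}
They are disjoint and contain neither $\omega(Q)$ nor $\omega(Q')$. Each is
connected within $\Omega'$ and adjacent to both $\omega(Q)$ and $\omega(Q')$. For
the first two sets this follows from the definition of a tube. Finally, the sets
meet $\partial\Omega'$ in $s$, $r$, and $x_1$, respectively. Place $\Omega'$ in the
plane and join a new vertex outside it to $s$, $r$, and $x_1$. We obtain a plane
graph with a minor $K_{3,3}$, which is impossible.
\end{proof}

Let $X_v$ consist of $X'$, a vertex of $F$, and the parameters that define $H$ and
the tubes. It has size $O(\alpha^2)$. We claim that
\begin{equation}\label{eq:hit}
\mbox{every crossing contains a node of }\cl(X_v).
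\end{equation}
Fix the level $\ell$ of a crossing. Remove from $G[F]$ the set $M_3$ and the
vertices of $M_2$ of level other than $\ell$. In the remaining definable graph, the
crossings of level $\ell$ are exactly the minimal paths from $M_1$ to $M_2$. The
set of vertices lying on all of them is definable by reachability. These vertices
lie on one shortest path from $M_1$ to $M_2$, so they have distinct distances from
$M_1$ in this graph. Hence each of them is definable. By Lemma \ref{lem:cross} one
of them is a node, which proves \eqref{eq:hit}.

\begin{proof}[End of the proof of Lemma \ref{lem:walk}]
Call a vertex of $T$ \emph{live} if it is a node of $\beta(X_v)$. As
$\beta(X_v)\subseteq F$, no vertex of $Y\cup Y'$ is live, and the live vertices of
$L_1$ and $L_2$ lie on $P_1$ and $P_2$. Let $Z$ be the set of vertices that can be
reached from $L_1$ by a path of $T$ that is drawn in $\Omega_1$ and has only live
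vertices.

The set $Z$ avoids $L_2$. Otherwise take such a path from $P_1$ to $P_2$ and route
it through $G$ by (T2). The nodes of the path are not in $M_3$. By \eqref{eq:two}
and (T1), the flat pieces used avoid $M_3$ too. They avoid $X'$ and hence lie in
$F$. So the resulting walk contains a crossing all of whose nodes are live,
contrary to \eqref{eq:hit}.

Now undo the contraction of $Y$ and $Y'$, so that $L_1$ is a path in $T$ from $Y$
to $Y'$. Let $U$ be the sum of the faces of $T$ that belong to $\Omega_1$ and have
a vertex in $Z$. We check that the 1-chain $L_1+\partial U$ contains no edge $e$
with a live end $u$. Such an edge was not contracted, and we may assume that it
lies in $\Omega_1$. If $u\notin Z$, then $u$ lies neither on $L_1$ nor on a face of
$U$. If $u\in Z$, then $e$ is not on $L_2$, and all faces of $\Omega_1$ at $e$
belong to $U$. So $e$ belongs to $\partial U$ exactly when it belongs to $L_1$.

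The boundary of $L_1+\partial U$ consists of the two ends of $L_1$. Hence this
chain contains a path from $Y$ to $Y'$, and this path has no live vertex. Extend it
inside $Y$ to $v$ and inside $Y'$ to the root. The resulting walk satisfies (i).
This completes the proofs of Lemma \ref{lem:walk} and Theorem~\ref{thm:sep}.
\end{proof}

\section{Application to the quantifier rank}\label{s:appl}

We first prove the lower bound. The construction is that of \cite{BFL}, with one
additional level of smaller degree.

\begin{lemma}\label{lem:lower}
Let $2\le\Delta\le n$ and $t=\lfloor\log_\Delta n\rfloor$. There is a tree $G$ with
at most $n$ vertices and degree at most $\Delta$ such that
$\D(G)\ge\Lambda(n,\Delta)-\frac32(t+1)$.
\end{lemma}

\begin{proof}
For rooted trees, write $A\equiv_rB$ if Duplicator can survive $r$ rounds after the
roots have been matched. Given $j\ge0$, let $A^+$ consist of a new root joined to
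the roots of $j+1$ copies of $A$ and $j$ copies of $B$. Define $B^+$ in the same
way with $A$ and $B$ interchanged. Then $A\equiv_rB$ implies
$A^+\equiv_{r+j}B^+$. Indeed, the first $j$ times that Spoiler enters an untouched
branch, Duplicator pairs it with an isomorphic untouched branch and follows an
isomorphism there. After that at most $r$ rounds remain, and any untouched branch
is an adequate partner. Note also that $|A^+|-|B^+|=|A|-|B|$.

Start with the stars having $\Delta-1$ and $\Delta-2$ leaves, rooted at their
centers. They are $\equiv_{\Delta-2}$-equivalent. Apply the operation $t-1$ times
with $j=\lfloor\Delta/2\rfloor-1\ge(\Delta-3)/2$. Each vertex has at most
$\Delta-1$ children, and the trees have at most $\Delta^t$ vertices. Let
$y=n/\Delta^t<\Delta$. If $y\ge2$, apply the operation once more with
$j=\lfloor y/2\rfloor-1$. The orders are then at most $1+(y-1)\Delta^t\le n$. In
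either case we get two trees of different orders on which Duplicator survives at
least
$$
\Delta-2+(t-1)\frac{\Delta-3}2+\frac y2-2=\Lambda(n,\Delta)-\frac32(t+1)-1
$$
rounds. Proposition \ref{prop:game} applies.
\end{proof}

\begin{theorem}\label{thm:main}
For every $h\ge3$ there is a constant $c_h$ such that the following holds for all
$2\le\Delta\le n$. If $G$ is a connected graph with at most $n$ vertices, degree at
most $\Delta$, and no minor $K_h$, then
$$
\D(G)\le\Lambda(n,\Delta)+c_h\log n
\qquad\mbox{and}\qquad
\D_{c_h}(G)\le2\Lambda(n,\Delta)+c_h\log n .
$$
Some such graph has $\D(G)\ge\Lambda(n,\Delta)-3\log n$.
\end{theorem}

\begin{proof}
We may assume that $G$ has at least two vertices. Then $\Par(G)\le\Delta$, and by
Theorem \ref{thm:sep} we can apply items 2 and 3 of Lemma \ref{lem:formulas} with
$m=\Delta$. The upper bounds follow because $\lambda_\Delta$ is increasing and
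$\lambda_\Delta(n)+\Delta\le2\Lambda(n,\Delta)$. The lower bound follows from Lemma
\ref{lem:lower}, since $t+1\le2\log n$.
\end{proof}

For fixed $h$, the maximum of $\D(G)$ over these graphs is therefore
$\Theta(\Delta\log n/\log\Delta)$ in the entire range. Here the lower bound comes
from Lemma \ref{lem:lower} if $\Delta\ge4$, and from paths
\cite[Theorem 2.1.3]{Spe} if $\Delta\le3$. Whenever $\Delta\to\infty$, the maximum
is $(1+o(1))\Lambda(n,\Delta)$.

\begin{theorem}\label{thm:all}
For every $h$ there is a constant $c_h$ such that, if $G$ is any graph of order
$n\ge2$ with no minor $K_h$ and $m=\max\{2,\Sim(G)\}$, then
$$
\Sim(G)<\D(G)\le\Bigl(\frac m{\log m}+c_h\Bigr)\log n .
$$
\end{theorem}

\begin{proof}
By concavity, $y-1\le(m-1)\log_my$ for $1\le y\le m$. Hence
$\lambda_m(n)\le(m-1)\log_mn$, and the upper bound follows from Theorem
\ref{thm:sep} and item 1 of Lemma \ref{lem:formulas}.

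For the lower bound, take $\Sim(G)$ similar $X$-flaps and let $G'$ be obtained by
attaching one more such flap to $X$. Duplicator pairs these flaps in the order in
which they are first visited, and follows the identity elsewhere. This strategy
survives $\Sim(G)$ rounds.
\end{proof}

\begin{corollary}
Fix $j\ge1$ and $m\ge2$. If $G$ is $j$-connected and has no minor $K_{j,m}$, then
$\D_{O(1)}(G)=O(\log n)$. In particular, this holds for 3-connected graphs of
bounded genus and, for fixed $h\ge3$, for $(h-1)$-connected graphs with no
minor~$K_h$.
\end{corollary}

\begin{proof}
The common neighborhood of $m$ parallel flaps separates $G$. It would thus have at
least $j$ vertices and yield a minor $K_{j,m}$. So $\Par(G)<m$. As $G$ has no minor
$K_{j+m}$, Theorem \ref{thm:sep} and item 3 of Lemma \ref{lem:formulas} apply. For
the special cases, recall that $K_{3,2g+3}$ has Euler genus greater than $g$, and
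that $K_{h-1,h-1}$ has a minor $K_h$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG}
I.~Abraham, C.~Gavoille.
Object location using path separators.
In: \emph{Proc.\ PODC 2006}, 188--197.

\bibitem{AMO}
R.~K.~Ahuja, T.~L.~Magnanti, J.~B.~Orlin.
\emph{Network Flows}. Prentice Hall, 1993.

\bibitem{BFL}
T.~Bohman, A.~Frieze, T.~\L uczak, O.~Pikhurko, C.~Smyth, J.~Spencer,
O.~Verbitsky.
First-order definability of trees and sparse random graphs.
\emph{Combin.\ Probab.\ Comput.} 16 (2007), 375--400.

\bibitem{CFI}
J.-Y.~Cai, M.~F\"urer, N.~Immerman.
An optimal lower bound on the number of variables for graph identification.
\emph{Combinatorica} 12 (1992), 389--410.

\bibitem{DKMW}
R.~Diestel, K.~Kawarabayashi, T.~M\"uller, P.~Wollan.
On the excluded minor structure theorem for graphs of large tree-width.
\emph{J.\ Combin.\ Theory Ser.~B} 102 (2012), 1189--1210; arXiv:0910.0946.

\bibitem{Ehr}
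A.~Ehrenfeucht.
An application of games to the completeness problem for formalized theories.
\emph{Fund.\ Math.} 49 (1961), 129--141.

\bibitem{FHW}
S.~Fortune, J.~Hopcroft, J.~Wyllie.
The directed subgraph homeomorphism problem.
\emph{Theoret.\ Comput.\ Sci.} 10 (1980), 111--121.

\bibitem{GSW}
M.~Gorsky, M.~T.~Seweryn, S.~Wiederrecht.
Polynomial bounds for the Graph Minor Structure Theorem.
arXiv:2504.02532 (2025).

\bibitem{Gro1}
M.~Grohe.
Isomorphism testing for embeddable graphs through definability.
In: \emph{Proc.\ STOC 2000}, 63--72.

\bibitem{Gro2}
M.~Grohe.
\emph{Descriptive Complexity, Canonisation, and Definable Graph Structure Theory}.
Cambridge University Press, 2017.

\bibitem{GK}
M.~Grohe, S.~Kiefer.
Logarithmic Weisfeiler-Leman identifies all planar graphs.
In: \emph{Proc.\ ICALP 2021}; arXiv:2106.16218.

\bibitem{GV}
M.~Grohe, O.~Verbitsky.
Testing graph isomorphism in parallel by playing a game.
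In: \emph{Proc.\ ICALP 2006}, 3--14.

\bibitem{Grom}
M.~Gromov.
Singularities, expanders and topology of maps. Part 2.
\emph{Geom.\ Funct.\ Anal.} 20 (2010), 416--526.

\bibitem{Mas}
J.~H.~Mason.
On a class of matroids arising from paths in graphs.
\emph{Proc.\ London Math.\ Soc.} 25 (1972), 55--74.

\bibitem{MT}
B.~Mohar, C.~Thomassen.
\emph{Graphs on Surfaces}. Johns Hopkins University Press, 2001.

\bibitem{PV}
O.~Pikhurko, O.~Verbitsky.
Logical complexity of graphs: a survey.
\emph{Contemp.\ Math.} 558 (2011), 129--179.

\bibitem{RS}
N.~Robertson, P.~D.~Seymour.
Graph minors. XVI. Excluding a non-planar graph.
\emph{J.\ Combin.\ Theory Ser.~B} 89 (2003), 43--76.

\bibitem{Spe}
J.~Spencer.
\emph{The Strange Logic of Random Graphs}. Springer, 2001.

\bibitem{Ver1}
O.~Verbitsky.
The first order definability of graphs with separators via the Ehrenfeucht game.
\emph{Theoret.\ Comput.\ Sci.} 343 (2005), 158--176; arXiv:math/0401361.

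\bibitem{Ver2}
O.~Verbitsky.
Planar graphs: logical complexity and parallel isomorphism tests.
In: \emph{Proc.\ STACS 2007}, 682--693; arXiv:cs/0607033.

\end{thebibliography}

\end{document}
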